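\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Kol}{\mathcal{K}}
\newcommand{\Meas}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\dec}{{\downarrow}}

\title[Dimension-free Riesz transforms on Damek--Ricci spaces]{Dimension-free Estimates and Endpoint Results for Riesz Transforms on Damek--Ricci Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Stein's dimension-free theorem for the distinguished Laplacian on Damek--Ricci spaces, with the optimal order in $p$. For every $1<p<\infty$, the vector of first-order Riesz transforms has $L^p$ norm comparable to $\max\{p-1,(p-1)^{-1}\}$, with constants that are the same for all Damek--Ricci spaces. These spaces are nondoubling, and they satisfy neither a uniform curvature bound nor the gradient commutation inequality behind the general theorems for $p>2$. The main ingredient is an exact identity that intertwines the Laplacian with a Laplacian with drift. It shows that, at large scales, the skew-adjoint part of the vertical Riesz transform is essentially an ergodic Hilbert transform. The known failure of the $L^\infty$--$\mathrm{BMO}$ bound left the Riesz transforms without an endpoint estimate at $p=\infty$, and we supply one: they obey the same rearrangement inequality as the Hilbert transform, again with an absolute constant.
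\end{abstract}
\maketitle

\section{Introduction}

The $L^p$ boundedness of the Riesz transforms on $\RR^n$ is a basic application of Calder\'on--Zygmund theory, but the constants given by that theory grow with $n$. In 1983 Stein \cite{St83} discovered that the whole vector $\nabla\Delta^{-1/2}$ satisfies bounds independent of the dimension. The same was proved by Meyer \cite{Me84} in Gauss space, and by Bakry \cite{Ba87} on weighted manifolds of nonnegative Ricci curvature. In these settings the norm is $O(p^*-1)$, where $p^*=\max\{p,p/(p-1)\}$; see \cite{BW95,CD13}. Dimension-free bounds also hold on Heisenberg and $H$-type groups \cite{CMZ96,Bar10}.

For $p\le2$ the phenomenon turned out in 2026 to be universal. Using the obstacle method of Ouyang, Spector and Stockdale \cite{OSS26}, Chen, Jiang, Li and Li \cite{CJLL26} obtained a weak type $(1,1)$ bound with an absolute constant on every complete manifold. For $p>2$ geometry is decisive, even on Lie groups: Mao, Wang and Zhang \cite{MWZ26} found stratified groups along which the $L^p$ norms diverge. In the positive direction, Chen, Duong, Li and Yan \cite{CDLY26} replaced Bakry's curvature hypothesis by the commutation inequality
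\begin{equation}\label{Eq-GE}
|\nabla \ee^{-t\Delta}f|^2\le C_0\,\ee^{-t\Delta}(|\nabla f|^2),\qquad t>0,
\end{equation}
and obtained bounds depending only on $p$ and $C_0$.

A separate line of work concerns solvable groups of exponential growth with their right Haar measure, where the Laplacian has no spectral gap and the measure is not doubling. Hebisch and Steger \cite{HS03} introduced a Calder\'on--Zygmund theory for such groups, which handles the Riesz transforms for $p\le2$. The range $p>2$ took another twenty years. It was settled by Martini \cite{M23} on $ax+b$ groups, by Martini and Plewa \cite{MP24} for sub-Laplacians on extensions of Carnot groups, and by Liu and Martini \cite{LM26} on Damek--Ricci spaces. The constants in these results are allowed to depend on the group.

Bernardelli and Liu \cite{BL26} then constructed spaces $H^1$ and $\mathrm{BMO}$ on Damek--Ricci spaces. They showed that the Riesz transforms map $H^1$ to $L^1$ but do not map $L^\infty$ to $\mathrm{BMO}$, and that their adjoints do not map $H^1$ to $L^1$; see \cite{SV08,M23} for $ax+b$ groups. Two questions remain. Does Stein's theorem hold on these spaces? And what does happen at the endpoint $p=\infty$? We answer both.

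Let $N$ be an $H$-type group with Lie algebra $\lie n=\lie v\oplus\lie z$, and set $d_1=\dim\lie v$ and $d_2=\dim\lie z$. One of the layers may be trivial, so that $ax+b$ groups are included. The associated Damek--Ricci space \cite{DR92} is $S=N\rtimes\RR$, where $u\in\RR$ acts by $(x,z)\mapsto(\ee^{u/2}x,\ee^uz)$. Lebesgue spaces on $S$ refer to the right Haar measure $\dd\rho=\dd x\,\dd z\,\dd u$. If $X_j^\flat$ is an orthonormal frame of left-invariant vector fields on $N$ adapted to the layers, then
\[
X_0=\partial_u,\qquad X_j=\ee^{u/2}X_j^\flat\quad(1\le j\le d_1),\qquad X_j=\ee^{u}X_j^\flat\quad(d_1<j\le d_1+d_2)
\]
is an orthonormal left-invariant frame on $S$. The gradient, the distinguished Laplacian and the vector of Riesz transforms are
\[
\nabla=(X_j)_{j},\qquad \Delta=\nabla^*\nabla=-\sum_jX_j^2,\qquad \Rz=(\Rz_j)_j=\nabla\Delta^{-1/2}.
\]

\begin{theorem}\label{Thm-main}
There is an absolute constant $C$ such that, for every Damek--Ricci space $S$ and every $1<p<\infty$,
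\[
\tfrac2\pi\,(p^*-1)\le\|\Rz\|_{L^p(S)\to L^p(S;\ell^2)}\le C\,(p^*-1).
\]
Consequently, for all $f\in C_c^\infty(S)$,
\[
\frac1{C(p^*-1)}\,\|\Delta^{1/2}f\|_p\le\|\nabla f\|_p\le C(p^*-1)\,\|\Delta^{1/2}f\|_p .
\]
\end{theorem}

The upper bound for $p\le2$ comes from \cite{CJLL26}; the content of the theorem is the range $p>2$. There the general criteria do not apply. The Bakry--\'Emery curvature in the direction $X_0$ is $-(d_1/4+d_2)$, and \eqref{Eq-GE} fails on every Damek--Ricci space (Remark \ref{Rmk-GE}). As far as we know, both the uniformity in $S$ and the linear growth in $p$ are new, even for $ax+b$ groups.

The linear growth gives the missing endpoint. We write $f^\dec$ for the decreasing rearrangement of $|f|$.

\begin{theorem}\label{Thm-endpoint}
There is an absolute constant $C$ such that the following hold on every Damek--Ricci space $S$, for every set $E\subseteq S$ of finite measure.
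\begin{enumerate}
\item For all $f\in L^2(S)$ and $t>0$,
\[
(\Rz f)^\dec(t)\le C\Big(\frac1t\int_0^tf^\dec(s)\,\dd s+\int_t^\infty f^\dec(s)\,\frac{\dd s}s\Big).
\]
\item If $|f|\le\mathbf 1_E$, then $\rho\{|\Rz f|>\lambda\}\le\rho(E)/(\ee^{\lambda/C}-1)$ for all $\lambda>0$.
\item For all $F=(F_j)_j\in L^2(S;\ell^2)$,
\[
\int_E\Big|\sum_j\Rz_j^*F_j\Big|\,\dd\rho\le C\int_0^\infty F^\dec(s)\log\Big(1+\frac{\rho(E)}s\Big)\,\dd s.
\]
\end{enumerate}
\end{theorem}

These are the classical estimates for the Hilbert transform. Thus exponential integrability survives although the $\mathrm{BMO}$ bound fails, and Zygmund's $L\log L$ inequality holds for the adjoint although the $H^1$ bound fails.

The proof uses neither spherical analysis nor operator-valued multiplier theorems, and is independent of \cite{LM26}. At small scales we compare $\Rz$ with a martingale transform of Gundy--Varopoulos type \cite{GV79}. At large scales the directions tangent to $N$ gain a power of the scale in $L^2$, and interpolation suffices. For $\Rz_0$ there is no such gain. As in \cite{M23,LM26} we pass to $\Rz_0-\Rz_0^*$, which on homogeneous trees is known to be a transferred Hilbert transform \cite{LMSTV23}. Lemma \ref{Lem-intertwining}, a form of the ladder relation for the Morse potential \cite{IH51}, expresses this operator through the diffusion with generator $-\Delta-2X_0$. The resulting errors are controlled by a single hypoelliptic operator on $\RR^3$, the same for all $S$.

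We do not determine the best value of $C$, and we do not treat solvable groups of higher rank.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with an \emph{absolute} constant $C$; in particular $C$ does not depend on $S$ or $p$. The symbol $\|\cdot\|_p$ denotes both the $L^p$ norm and the operator norm on $L^p$. Vectors carry the Euclidean norm, and scalar operators act on them componentwise. We abbreviate $\partial=\partial_u$.

\section{Preliminaries}

\subsection{\texorpdfstring{$H$}{H}-type groups}
For $z\in\lie z$ define $J_z$ on $\lie v$ by $\langle J_zx,y\rangle=\langle z,[x,y]\rangle$. The $H$-type condition is $|J_zx|=|z||x|$. If $x$ is a unit vector, then $z\mapsto J_zx$ embeds $\lie z$ isometrically in $x^\perp$, so $d_2<d_1$ whenever $d_1>0$.

Let $\nabla_1^\flat=(X_j^\flat)_{j\le d_1}$ and $\nabla_2^\flat=(X_j^\flat)_{j>d_1}=\nabla_z$. Set
\[
L_k=(\nabla_k^\flat)^*\nabla_k^\flat\quad(k=1,2),\qquad T_{a,b}=\ee^{-aL_1}\ee^{-bL_2}\quad(a,b\ge0).
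\]
The components of $\nabla_2^\flat$ commute with all left-invariant operators, and $T_{a,b}$ is a contraction on every $L^p(N)$.

\begin{lemma}\label{Lem-N}
For $a,b>0$ and $2\le p\le\infty$, the following estimates hold on $L^p(N)$.
\begin{enumerate}
\item $\|\nabla_1^\flat T_{a,b}\|_p\lesssim a^{-1/2}$ and $\|\nabla_2^\flat T_{a,b}\|_p\lesssim b^{-1/2}$.
\item $\|[\nabla_1^\flat,T_{a,b}]\|_p\lesssim a^{-1/2}(a^2/b)^{1/p}$.
\item $\|aL_1T_{a,b}\|_p+\|bL_2T_{a,b}\|_p\lesssim p$ if $p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolation, it suffices to prove (1) and (2) for $p=2$ and $p=\infty$.

(1) The case $p=2$ follows from the spectral theorem. For $p=\infty$, the second bound is the Euclidean one. The first follows from the reverse Poincar\'e inequality of Baudoin and Bonnefont \cite[Corollary 2.7]{BB16}: if $d_1>0$ and $F$ is real and bounded, then
\[
a\,|\nabla_1^\flat\ee^{-aL_1}F|^2\le\frac{d_1+2d_2}{2d_1}\,\ee^{-aL_1}(F^2)\le\frac32\|F\|_\infty^2 .
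\]

(2) Let $X$ be the left-invariant field given by a unit vector of $\lie v$. By (1), the convolution kernel of $XT_{a,b}$ has $L^1$ norm $\lesssim a^{-1/2}$. The same is then true of its adjoint $-T_{a,b}X$. Taking the supremum over $X$ gives the case $p=\infty$.

For $p=2$ we may assume $d_1,d_2>0$. Take the Fourier transform in $z$ and fix the dual variable $\xi\ne0$. Let $n=d_1/2$. Since $J_\xi/|\xi|$ is an orthogonal complex structure, there is an orthonormal basis of $\lie v$ whose fields $Y_l,Y_l'$, $l=1,\dots,n$, satisfy $[Y_l,Y_l']=i|\xi|$, the other commutators being zero. Put $Z_l^\pm=(Y_l\pm iY_l')/\sqrt2$. Then
\[
L_1Z_l^\pm=Z_l^\pm(L_1\pm2|\xi|),\qquad\sum_l(Z_l^\pm)^*Z_l^\pm=\tfrac12(L_1\pm n|\xi|),
\]
and $L_1$ has the eigenvalues $(2k+n)|\xi|$, $k=0,1,\dots$. The $Z_l^\pm$ are obtained from $\nabla_1^\flat$ by a unitary change of basis, and
\[
[Z_l^\pm,\ee^{-aL_1}]=Z_l^\pm\big(\ee^{-aL_1}-\ee^{-a(L_1\pm2|\xi|)}\big).
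\]
On the $k$-th eigenspace, $\sum_l(Z_l^\pm)^*Z_l^\pm$ equals $s_\pm$, where $s_+=(k+n)|\xi|$ and $s_-=k|\xi|$. Whenever $s_\pm\neq0$, the difference of exponentials is at most $2a|\xi|\ee^{-as_\pm}$ in modulus. Hence $[\nabla_1^\flat,\ee^{-aL_1}]$ has norm $\lesssim a^{1/2}|\xi|$. Multiplying by $\ee^{-b|\xi|^2}$ gives the bound $a^{1/2}b^{-1/2}$.

(3) A symmetric Markov semigroup extends to a holomorphic semigroup of contractions of $L^p$ in the sector $|\arg\zeta|<\pi/p$; see \cite[Chapter III, \S2]{St70}. Cauchy's estimate bounds each term by $1/\sin(\pi/p)$.
\end{proof}

\subsection{Damek--Ricci spaces}
Set $\nabla_k=\ee^{ku/2}\nabla_k^\flat$ and $V_k=\nabla_k^*\nabla_k=\ee^{ku}L_k$ for $k=1,2$, and let $\nabla_N=(\nabla_1,\nabla_2)$. Then
\begin{equation}\label{Eq-relations}
\Delta=-\partial^2+V_1+V_2,\qquad\partial V_k=V_k(\partial+k),\qquad V_1V_2=V_2V_1 .
\end{equation}
The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(S)$ and injective on $L^2(S)$. We write $P_t=\ee^{-t\Delta}$ and $G_\mu=(\Delta+\mu^2)^{-1}$.

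Let $B$ be a real Brownian motion started at $0$ with generator $\partial^2$, and let
\[
A_k(t)=\int_0^t\ee^{kB_s}\,\dd s,\qquad k=1,2 .
\]
The $u$-coordinate of the diffusion generated by $-\Delta$ is $u+B_t$. Given $B$, its $N$-coordinate is a diffusion with the time-dependent generator $-\ee^{u+B_t}L_1-\ee^{2(u+B_t)}L_2$. Since $L_1$ and $L_2$ commute, we obtain the standard formula
\begin{equation}\label{Eq-FK}
P_tf(\cdot,u)=\EE\big[T_{a,b}\,f(\cdot,u+B_t)\big],\qquad a=\ee^uA_1(t),\quad b=\ee^{2u}A_2(t).
\end{equation}
We shall replace $T_{a,b}$ in \eqref{Eq-FK} by other operators on $L^p(N)$, whose norms are bounded by a random variable $\beta$ independent of $u$. By Minkowski's inequality, the resulting operator on $L^p(S)$ has norm at most $\EE\beta$.

Let $W$ be a standard Brownian motion and $\gamma$ an independent standard Gaussian. Bougerol's identity \cite{Bo83} states that $\sinh W_t$ has the law of $(\int_0^t\ee^{2W_s}\dd s)^{1/2}\gamma$. Comparing the densities at the origin and rescaling time, we get
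\begin{equation}\label{Eq-Bougerol}
\EE\big[A_k(t)^{-1/2}\big]=t^{-1/2},\qquad k=1,2 .
\end{equation}

A scalar left-invariant operator $U$ with $|Uf(e)|\le K\|f\|_\infty$ on $C_c(S)$ has the form $Uf(x)=\int f(xy)\,\dd\nu(y)$ for a measure $\nu$ of total variation at most $K$. We denote this total variation by $\|U\|_\Meas$. It is submultiplicative. Since right translations preserve $\rho$,
\begin{equation}\label{Eq-measure}
\|U\|_p\le\|U\|_\Meas=\|U^*\|_\Meas,\qquad1\le p\le\infty .
\end{equation}

\begin{lemma}\label{Lem-L2}
For $f$ in the domain of $\Delta$,
\[
\|\nabla_Nf\|_2^2\le2\|\Delta f\|_2\|\Delta^{1/2}f\|_2,\qquad\|V_1f\|_2\le\|\Delta f\|_2+2\|\nabla_Nf\|_2 .
\]
\end{lemma}

\begin{proof}
We may take $f\in C_c^\infty(S)$ real. Let $V=V_1+V_2$, and let $V'=V_1+2V_2$ and $V''=V_1+4V_2$ be its derivatives in $u$. Integration by parts in $u$ gives
\[
-2\langle\Delta f,\partial f\rangle=\langle V'f,f\rangle\ge\|\nabla_Nf\|_2^2,
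\]
which yields the first inequality. Similarly,
\[
\|\Delta f\|_2^2=\|\partial^2f\|_2^2+\|Vf\|_2^2+2\langle V\partial f,\partial f\rangle-\langle V''f,f\rangle\ge\|Vf\|_2^2-4\|\nabla_Nf\|_2^2 .
\]
Finally $\|Vf\|_2\ge\|V_1f\|_2$, because $L_1$ and $L_2$ are commuting nonnegative operators.
\end{proof}

\begin{proposition}[{\cite{CJLL26}}]\label{Prop-smallp}
We have $\|\Rz f\|_{L^{1,\infty}}\lesssim\|f\|_1$, and $\|\Rz\|_p\lesssim(p-1)^{-1}$ for $1<p\le2$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{CJLL26}, the Riesz transform of any complete noncompact Riemannian manifold is of weak type $(1,1)$, with constant $2$ on real functions. Let $Q=d_1/2+d_2$, so that the Riemannian measure of $S$ is $\ee^{-Qu}\dd\rho$. Apply that theorem to $S\times\RR/\mathbb Z$ with the complete metric $g_S+\ee^{2Qu}\dd\theta^2$. Its Riemannian measure is $\dd\rho\,\dd\theta$, and its Laplacian acts as $\Delta$ on functions independent of $\theta$. This proves the weak type bound. The rest follows by interpolation with $\|\Rz\|_2=1$.
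\end{proof}

\section{Riesz transforms at small scales}\label{Sec-local}

Throughout Sections \ref{Sec-local} and \ref{Sec-global} we assume that $2\le p<\infty$. Let $\Lambda=(I+\Delta)^{1/2}$ and $U_y=\ee^{-y\Lambda}$. The first lemma bounds the operator that would be $\frac14\nabla\Lambda^{-1}$ if $\nabla$ commuted with $\Delta$. The argument is that of \cite{GV79,BW95}.

\begin{lemma}\label{Lem-martingale}
For $f\in C_c^\infty(S)$ and $F\in C_c^\infty(S;\ell^2)$,
\[
\Big|\int_0^\infty y\,\langle\nabla U_yf,\Lambda U_yF\rangle\,\dd y\Big|\le\frac{p-1}2\,\|f\|_p\|F\|_{p'} .
\]
\end{lemma}

\begin{proof}
The integral converges absolutely by the spectral theorem. Let $Z$ be the diffusion generated by $-\Delta$, with initial distribution $\rho$. Let $\Theta$ and $Y$ be real Brownian motions with generator $\partial^2$, independent of $Z$ and of each other, with $Y_0=y_0>0$. Let $\tau$ be the time at which $Y$ hits $0$. Up to time $\tau$, the processes
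\[
M_s=\ee^{i\Theta_s}U_{Y_s}f(Z_s),\quad M_s'=\int_0^s\ee^{i\Theta_r}\nabla U_{Y_r}f(Z_r)\,\dd Y_r,\quad M_s''=\ee^{i\Theta_s}U_{Y_s}F(Z_s)
\]
are martingales. Moreover $\dd[M']_s=2|\nabla U_{Y_s}f(Z_s)|^2\dd s\le\dd[M]_s$. Apply Burkholder's inequality for differentially subordinate Hilbert-valued martingales \cite{W95} for each starting point, and integrate against $\rho$. Since $Z_\tau$ has distribution $\rho$, we obtain
\[
\|M'_\tau\|_p\le(p-1)\|M_\tau\|_p=(p-1)\|f\|_p,\qquad\|M''_\tau\|_{p'}=\|F\|_{p'} .
\]
The Green function of $Y$ on the half-line is $\min\{y,y_0\}$, so
\[
\EE\langle M'_\tau,M''_\tau\rangle=-2\int_0^\infty\min\{y,y_0\}\,\langle\nabla U_yf,\Lambda U_yF\rangle\,\dd y .
\]
Apply H\"older's inequality and let $y_0\to\infty$.
\end{proof}

\begin{lemma}\label{Lem-commutator}
We have $\|[\nabla,P_t]\|_p\lesssim p+t^{1/p-1/2}$ for $0<t\le1$, and $\|[\nabla,P_t]\|_p\lesssim p\,t$ for $t\ge1$.
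\end{lemma}

\begin{proof}
Let $t\le1$. By \eqref{Eq-FK}, the commutators of $P_t$ with $\partial$, $\nabla_1$ and $\nabla_2$ are obtained by replacing $T_{a,b}$, respectively, with
\begin{gather*}
-(aL_1+2bL_2)T_{a,b},\\
\ee^{u/2}\big((1-\ee^{B_t/2})\nabla_1^\flat T_{a,b}+\ee^{B_t/2}[\nabla_1^\flat,T_{a,b}]\big),\\
\ee^u(1-\ee^{B_t})\nabla_2^\flat T_{a,b}.
\end{gather*}
The first operator has norm $\lesssim p$ by Lemma \ref{Lem-N}(3). For the other two, let $B^*=\sup_{s\le t}|B_s|$. Then $A_k(t)^{-1/2}\le t^{-1/2}\ee^{B^*}$, and $a^2/b=A_1(t)^2/A_2(t)\le t$ by the Cauchy--Schwarz inequality. By Lemma \ref{Lem-N}(1) and (2), their norms are
\[
\lesssim t^{-1/2}\ee^{2B^*}(B^*+t^{1/p}).
\]
The expectation of this quantity is $\lesssim1+t^{1/p-1/2}$.

For $t\ge1$, divide $t$ into $\lceil t\rceil$ equal parts and use $[\nabla,P_{s+r}]=[\nabla,P_s]P_r+P_s[\nabla,P_r]$.
\end{proof}

\begin{proposition}\label{Prop-local}
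We have $\|\nabla\Lambda^{-1}\|_p\lesssim p$ and $\|\Rz(I-P_1)\|_p\lesssim p$.
\end{proposition}

\begin{proof}
Since $\Lambda^{-1}=4\int_0^\infty y\Lambda U_{2y}\,\dd y$,
\[
\langle\nabla\Lambda^{-1}f,F\rangle=4\int_0^\infty y\,\langle\nabla U_yf,\Lambda U_yF\rangle\,\dd y+4\int_0^\infty y\,\big\langle[\nabla,\Lambda U_y]U_yf,F\big\rangle\,\dd y .
\]
Lemma \ref{Lem-martingale} controls the first term. For the second, subordination gives
\[
\Lambda U_y=-\int_0^\infty\partial_y\eta_y(t)\,\ee^{-t}P_t\,\dd t,\qquad\eta_y(t)=\frac{y\,\ee^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}},
\]
and $\int_0^\infty y|\partial_y\eta_y(t)|\,\dd y\lesssim t^{-1/2}$. By Lemma \ref{Lem-commutator},
\[
\int_0^\infty y\,\|[\nabla,\Lambda U_y]\|_p\,\dd y\lesssim\int_0^\infty t^{-1/2}\ee^{-t}\|[\nabla,P_t]\|_p\,\dd t\lesssim p+\int_0^1t^{1/p-1}\,\dd t=2p .
\]
This proves the first bound.

For the second, note that
\begin{align*}
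\Lambda-\Delta^{1/2}&=\frac1{2\sqrt\pi}\int_0^\infty(1-\ee^{-t})\,t^{-3/2}P_t\,\dd t,\\
\Delta^{-1/2}(I-P_1)&=\frac1{\sqrt\pi}\int_0^\infty\big(t^{-1/2}-\mathbf 1_{\{t>1\}}(t-1)^{-1/2}\big)P_t\,\dd t
\end{align*}
are integrals of $P_t$ against fixed finite measures. Therefore $\|\Lambda\Delta^{-1/2}(I-P_1)\|_p\lesssim1$, and we compose with $\nabla\Lambda^{-1}$.
\end{proof}

\section{Riesz transforms at large scales}\label{Sec-global}

\subsection{The directions tangent to \texorpdfstring{$N$}{N}}

\begin{proposition}\label{Prop-tangential}
We have $\|\nabla_N\Delta^{-1/2}P_1\|_p\lesssim p$.
\end{proposition}

\begin{proof}
By \eqref{Eq-FK}, Lemma \ref{Lem-N}(1) and \eqref{Eq-Bougerol}, $\|\nabla_NP_t\|_\infty\lesssim t^{-1/2}$. By Lemma \ref{Lem-L2}, $\|\nabla_NP_t\|_2\lesssim t^{-3/4}$. Hence $\|\nabla_NP_t\|_p\lesssim t^{-1/2-1/(2p)}$, and
\[
\|\nabla_N\Delta^{-1/2}P_1\|_p\lesssim\int_0^\infty t^{-1/2}(1+t)^{-1/2-1/(2p)}\,\dd t\lesssim p.\qedhere
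\]
\end{proof}

\subsection{A three-dimensional model}
The next estimate does not involve the structure of $N$. On $\RR^3$ consider
\[
\Kol=\partial_u^2+\ee^u\partial_a+\ee^{2u}\partial_b .
\]
It generates the diffusion $\Xi_t=(u+B_t,\,a+\ee^uA_1(t),\,b+\ee^{2u}A_2(t))$, whose semigroup we denote by $\Pi_t$. Both $\Kol$ and $\Pi_t$ are invariant under the transitive group of maps
\begin{equation}\label{Eq-group}
(u,a,b)\mapsto(u_0+u,\ a_0+\ee^{u_0}a,\ b_0+\ee^{2u_0}b).
\end{equation}
The fields $\partial_u$ and $\ee^u\partial_a+\ee^{2u}\partial_b-\partial_t$ satisfy the bracket condition on $\RR^4$, so $\partial_t-\Kol$ is hypoelliptic \cite{H67}. By the closed graph theorem, a bounded distributional solution $\Phi$ of $\partial_t\Phi=\Kol\Phi$ in the box $\mathcal Q=(-1,1)^4$ is smooth and satisfies
\begin{equation}\label{Eq-interior}
|\partial_u\Phi(0)|+|\partial_a\Phi(0)|+|\partial_b\Phi(0)|\lesssim\sup_{\mathcal Q}|\Phi| .
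\end{equation}

\begin{lemma}\label{Lem-model}
Let $F$ be continuous on $\RR^3$ with $|F|\le1$. Let $0<\mu\le1$ and $w=\int_0^\infty\ee^{-\mu^2t}\Pi_tF\,\dd t$. Then $|\partial_u\Pi_1F|\lesssim1$ and $|\partial_u\Pi_1w|\lesssim\mu^{-1}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{Eq-interior} and invariance. For the second, the trivial estimate $|w|\le\mu^{-2}$ is too weak, and we decompose the paths according to the highest level that they have reached.

For an integer $j\ge u$, let $\tau_j$ be the first time at which $u+B_t=j$. Then $\EE\,\ee^{-\mu^2\tau_j}=\ee^{-\mu(j-u)}$. Set
\[
w_j(u,a,b)=\EE\int_0^{\tau_j}\ee^{-\mu^2t}F(\Xi_t)\,\dd t,\qquad\text{so that}\quad|w_j|\le\frac{1-\ee^{-\mu(j-u)}}{\mu^2}\le\frac{j-u}\mu .
\]
By the strong Markov property, on $\{u\le j\}$,
\[
v_j:=w_{j+1}-w_j=\EE\big[\ee^{-\mu^2\tau_j}w_{j+1}(\Xi_{\tau_j})\big].
\]
Thus $v_j$ is continuous, $|v_j|\le\mu^{-1}$, and $\ee^{-\mu^2t}v_j(\Xi_t)$ is a martingale up to time $\tau_j$. In particular $\Kol v_j=\mu^2v_j$ in $\{u<j\}$, in the sense of distributions. Apply \eqref{Eq-interior} to $\ee^{\mu^2t}v_j$, composed with \eqref{Eq-group} for $u_0=j-1$. For $j\ge1$ this gives
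\[
|\partial_av_j|+|\partial_bv_j|\lesssim\ee^{-j}\mu^{-1}\qquad\text{on the plane }u=j-1 .
\]
Stop the martingale at $\tau_{j-1}$. The increments of $\Xi$ do not depend on $(a,b)$, so $v_j(0,\cdot,\cdot)$ is Lipschitz with constant $\lesssim\ee^{-j}\mu^{-1}$. Since $w=w_1+\sum_{j\ge1}v_j$ on $\{u=0\}$, we conclude that
\begin{equation}\label{Eq-osc}
|w(0,a,b)-w(0,0,0)|\lesssim(1+|a|+|b|)\,\mu^{-1}.
\end{equation}

Now let $-2\le u\le0$. Put $\alpha=\ee^uA_1(\tau_0)$ and $\beta=\ee^{2u}A_2(\tau_0)$. Optional stopping of the martingales $\ee^{k(u+B_t)}-k^2\ee^{ku}A_k(t)$ gives $\EE\alpha\le1$ and $\EE\beta\le1$. We have
\[
w(u,a,b)=w_0(u,a,b)+\EE\big[\ee^{-\mu^2\tau_0}w(0,a+\alpha,b+\beta)\big].
\]
Here $|w_0|\le2/\mu$, and removing the factor $\ee^{-\mu^2\tau_0}$ changes the last term by at most $2/\mu$. Hence \eqref{Eq-osc} remains true with $w(u,a,b)$ in place of $w(0,a,b)$.

Finally, $\Pi_tw-w=\int_0^t\Pi_s(\mu^2w-F)\,\dd s$ is bounded by $2t$. So the solution $\Pi_tw-w(0,0,0)$ is $O(\mu^{-1})$ on the translate of $\mathcal Q$ centred at $(t,u,a,b)=(1,-1,0,0)$. By \eqref{Eq-interior} and \eqref{Eq-group}, $|\partial_u\Pi_1w(-1,0,0)|\lesssim\mu^{-1}$. As $F$ is arbitrary, invariance gives the same bound at every point.
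\end{proof}

\begin{proposition}\label{Prop-Linfty}
We have $\|\partial P_1\|_\Meas\lesssim1$. Moreover, for all $\mu>0$,
\[
\|\partial G_\mu P_1\|_\Meas+\|G_\mu\partial P_1\|_\Meas\lesssim\min\{\mu^{-1},\mu^{-2}\}.
\]
\end{proposition}

\begin{proof}
For $f\in C_c(S)$ and $n\in N$, let $F(u,a,b)=[T_{a_+,b_+}f(\cdot,u)](n)$. This function is continuous and bounded by $\|f\|_\infty$, and \eqref{Eq-FK} says that $P_tf(n,u)=\Pi_tF(u,0,0)$. Lemma \ref{Lem-model} therefore gives $\|\partial P_1\|_\Meas\lesssim1$, and $\|\partial G_\mu P_1\|_\Meas\lesssim\mu^{-1}$ for $\mu\le1$. Next,
\[
G_\mu\partial P_1=-(\partial G_\mu P_1)^*P_1+(I-P_1)G_\mu\,\partial P_1 ,
\]
and $(I-P_1)G_\mu=\int_0^1P_s(I-\mu^2G_\mu)\,\dd s$ has norm at most $2$. In view of \eqref{Eq-measure}, this completes the case $\mu\le1$. For $\mu\ge1$, use $G_\mu P_1=P_1G_\mu$ and $\|G_\mu\|_\Meas=\mu^{-2}$.
\end{proof}

\subsection{An intertwining identity}
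Let $\wt\Delta=\Delta+2\partial$, with the same domain as $\Delta$. Its adjoint is $\Delta-2\partial$. The semigroup $\wt P_t=\ee^{-t\wt\Delta}$ is that of a left-invariant diffusion on $S$, so $\|\wt P_t\|_\Meas=1$. For $\mu>0$ set
\[
m=\mu^2+2\mu,\qquad c=(1+2\mu)^{-1},\qquad\wt G_\mu=(\wt\Delta+m)^{-1}.
\]

\begin{lemma}\label{Lem-intertwining}
On $C_c^\infty(S)$,
\begin{equation}\label{Eq-intertwining}
(\wt\Delta+m)(\partial-\mu-cV_1)=(\partial-\mu-2-cV_1)(\Delta+\mu^2).
\end{equation}
Consequently, for $0<\mu\le1$,
\begin{equation}\label{Eq-resolvent}
\partial G_\mu=\mu G_\mu-(2+\mu)\wt G_\mu+E_\mu,\qquad\|E_\mu\|_2\lesssim\mu^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eq-relations},
\begin{align*}
\wt\Delta\,\partial&=\partial\Delta-V_1-2V_2+2(V_1+V_2-\Delta)=(\partial-2)\Delta+V_1,\\
\wt\Delta\,V_1&=V_1\big(-(\partial+1)^2+2(\partial+1)+V_1+V_2\big)=V_1(\Delta+1).
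\end{align*}
It follows that
\begin{align*}
(\wt\Delta+m)(\partial-\mu)&=(\partial-\mu-2)(\Delta+\mu^2)+V_1,\\
(\wt\Delta+m)V_1&=V_1(\Delta+\mu^2)+(1+2\mu)V_1 .
\end{align*}
Subtracting $c$ times the second line from the first gives \eqref{Eq-intertwining}.

Multiplying by the two resolvents yields the identity in \eqref{Eq-resolvent} on the dense subspace $(\Delta+\mu^2)C_c^\infty(S)$ of $L^2(S)$, with
\[
E_\mu=cV_1G_\mu+\wt G_\mu(\partial-cV_1).
\]
It remains to bound this operator. Since $\|\Delta G_\mu\|_2\le1$ and $\|\Delta^{1/2}G_\mu\|_2\le(2\mu)^{-1}$, Lemma \ref{Lem-L2} gives $\|V_1G_\mu\|_2\lesssim\mu^{-1/2}$.

For the other term we estimate the adjoint. Let $g=\wt G_\mu^*h$ with $\|h\|_2=1$. As $\partial$ is skew-symmetric,
\[
\|\nabla g\|_2^2+m\|g\|_2^2=\operatorname{Re}\langle h,g\rangle\le\|g\|_2 .
\]
So $\|g\|_2\le m^{-1}$ and $\|\nabla g\|_2\le m^{-1/2}\le\mu^{-1/2}$. Then $\Delta g=h+2\partial g-mg$ has norm $\lesssim\mu^{-1/2}$, and so has $V_1g$, by Lemma \ref{Lem-L2}.
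\end{proof}

\subsection{An ergodic Hilbert transform}
The term $\mu G_\mu$ in \eqref{Eq-resolvent} is self-adjoint, so it does not contribute to $\Rz_0-\Rz_0^*$. The second term leads to the operators
\[
H_\varepsilon=\int_\varepsilon^1(2+\mu)\big(\wt G_\mu-\wt G_\mu^*\big)\,\dd\mu,\qquad0<\varepsilon<1 .
\]

\begin{lemma}\label{Lem-Hilbert}
We have $\|H_\varepsilon\|_p\lesssim p$, uniformly in $\varepsilon$.
\end{lemma}

\begin{proof}
Write $H_\varepsilon=\int_0^\infty k(t)(\wt P_t-\wt P_t^*)\,\dd t$, where
\[
k(t)=\operatorname{sgn}(t)\int_\varepsilon^1(2+\mu)\,\ee^{-|t|(\mu^2+2\mu)}\,\dd\mu .
\]
The kernel $k$ is odd and integrable. Since $(2+\mu)\,\dd\mu\le\dd m$, it satisfies $|k(t)|\le|t|^{-1}$ and $|k'(t)|\le t^{-2}$ for $t\neq0$. By the Calder\'on--Zygmund theorem on the line, convolution with $k$ has norm $\lesssim p$ on $L^p(\RR)$.

Let $(g_t)_{t\in\RR}$ be the two-sided process on $S$ with stationary independent increments $g_s^{-1}g_t$, with $g_0=e$ and $\wt P_tf(x)=\EE f(xg_t)$ for $t>0$. Denote its law by $\mathbb P$. The flow
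\[
\sigma_t(x,g)=\big(xg_t,\ g_t^{-1}g_{t+\,\cdot}\big)
\]
preserves $\rho\otimes\mathbb P$, because $\rho$ is right-invariant. Viewing $f$ as a function of $(x,g)$, we have $\EE[f\circ\sigma_t]=\wt P_tf$ and $\EE[f\circ\sigma_{-t}]=\wt P_t^*f$ for $t>0$. Hence
\[
H_\varepsilon f=\EE\int_\RR k(t)\,f\circ\sigma_t\,\dd t .
\]
By the transference theorem \cite{Ca68,CW77}, the $L^p$ norm of the operator $\int k(t)\,(\cdot)\circ\sigma_t\,\dd t$ is at most that of convolution with $k$ on $\RR$. The claim follows, since $\EE$ is a contraction.
\end{proof}

\begin{proposition}\label{Prop-vertical}
We have $\|\Rz_0P_1\|_p\lesssim p$.
\end{proposition}

\begin{proof}
By the spectral theorem, $\int_\varepsilon^\infty\partial G_\mu\,\dd\mu\to\frac\pi2\Rz_0$ strongly on $L^2(S)$ as $\varepsilon\to0$. Since $(\partial G_\mu)^*=-G_\mu\partial$, identity \eqref{Eq-resolvent} shows that $\frac\pi2(\Rz_0-\Rz_0^*)P_1$ is the weak limit of
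\begin{equation}\label{Eq-skew}
-H_\varepsilon P_1+\int_\varepsilon^1(E_\mu-E_\mu^*)P_1\,\dd\mu+\int_1^\infty(\partial G_\mu+G_\mu\partial)P_1\,\dd\mu .
\end{equation}
The first term has norm $\lesssim p$ by Lemma \ref{Lem-Hilbert}, and the third has norm $\lesssim1$ by Proposition \ref{Prop-Linfty}. For the second, write
\[
(E_\mu-E_\mu^*)P_1=(\partial G_\mu+G_\mu\partial)P_1+(2+\mu)(\wt G_\mu-\wt G_\mu^*)P_1 .
\]
By Proposition \ref{Prop-Linfty} and $\|\wt G_\mu\|_\Meas=m^{-1}$, this operator has norm $\lesssim\mu^{-1}$ on $L^\infty$. By \eqref{Eq-resolvent}, it has norm $\lesssim\mu^{-1/2}$ on $L^2$. Its norm on $L^p$ is therefore $\lesssim\mu^{1/p-1}$, and $\int_0^1\mu^{1/p-1}\,\dd\mu=p$.

Thus $\|(\Rz_0-\Rz_0^*)P_1\|_p\lesssim p$. Finally, $\|\Rz_0^*\|_p=\|\Rz_0\|_{p'}\lesssim p$ by Proposition \ref{Prop-smallp}.
\end{proof}

\section{Norms and endpoint behaviour of Riesz transforms}

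\subsection{The \texorpdfstring{$L^p$}{Lp} norms}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
For $p\le2$ the upper bound is Proposition \ref{Prop-smallp}. For $p\ge2$ we write
\[
\Rz=\Rz(I-P_1)+\big(\Rz_0P_1,\ \nabla_N\Delta^{-1/2}P_1\big)
\]
and apply Propositions \ref{Prop-local}, \ref{Prop-tangential} and \ref{Prop-vertical}. The norm equivalence follows from $\nabla f=\Rz\Delta^{1/2}f$ and $\Delta^{1/2}f=\Rz^*\nabla f$.

For the lower bound, let $h=\phi\otimes\psi$ with $0\ne\phi\in C_c^\infty(N)$ and $\psi\in C_c^\infty(\RR)$. Translation by $r>0$ in the variable $u$ is an isometry of $L^p(S)$. It commutes with $\partial$ and conjugates $\Delta$ to $\Delta_r=-\partial^2+\ee^{-r}V_1+\ee^{-2r}V_2$. Hence
\[
\|\partial h\|_p\le\|\Rz_0\|_p\|\Delta_r^{1/2}h\|_p .
\]
By \eqref{Eq-FK}, $\ee^{-t\Delta_r}h\to\phi\otimes\ee^{t\partial^2}\psi$ in $L^p$ as $r\to\infty$. Also $\|h-\ee^{-t\Delta_r}h\|_p\le C_h\min\{1,t\}$, uniformly in $r$. By dominated convergence,
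\[
\Delta_r^{1/2}h=\frac1{2\sqrt\pi}\int_0^\infty(h-\ee^{-t\Delta_r}h)\,\frac{\dd t}{t^{3/2}}\longrightarrow\phi\otimes|\partial|\psi\qquad\text{in }L^p .
\]
So $\|\psi'\|_p\le\|\Rz_0\|_p\|\,|\partial|\psi\|_p$. The functions $|\partial|\psi$ are dense in $L^p(\RR)$, and therefore $\|\Rz_0\|_p$ is at least the norm of the Hilbert transform. By \cite{P72}, that norm is $\cot(\pi/2p^*)\ge\frac2\pi(p^*-1)$.
\end{proof}

\begin{remark}\label{Rmk-GE}
Inequality \eqref{Eq-GE} fails on every Damek--Ricci space. Indeed, together with
\[
P_t(f^2)-(P_tf)^2=2\int_0^tP_s|\nabla P_{t-s}f|^2\,\dd s,
\]
it would give $2t|\nabla P_tf|^2\le C_0P_t(f^2)$, first for test functions and then, by approximation, for bounded continuous $f$. Suppose that $d_1>0$, and take $f=\phi(x_1)$ with $\phi(s)=s\ee^{-s^2}$. By \eqref{Eq-FK} and Bougerol's identity,
\[
X_1P_tf(e)=\EE\,\phi'(2\sinh W_{t/2}),\qquad P_t(f^2)(e)=\EE\,\phi^2(2\sinh W_{t/2}).
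\]
For a Schwartz function $\psi$, the quantity $\sqrt{\pi t}\,\EE\,\psi(2\sinh W_{t/2})$ tends to $\int\psi(s)(4+s^2)^{-1/2}\dd s$ as $t\to\infty$. This limit is positive for $\psi=\phi^2$ and, after an integration by parts, for $\psi=\phi'$. Thus $t|\nabla P_tf(e)|^2$ stays bounded below while $P_t(f^2)(e)\to0$, a contradiction. If $d_1=0$, use $z_1$ in place of $x_1$.
\end{remark}

\subsection{The endpoint estimates}
The passage from linear growth to rearrangement inequalities is a standard extrapolation argument; compare \cite{BR80}.

\begin{proof}[Proof of Theorem \ref{Thm-endpoint}]
(1) Fix $t>0$ and consider the norm $\|g\|_{(t)}=t^{-1}\int_0^tg^\dec$. Suppose that $|h|\le\mathbf 1_D$ with $t\le\rho(D)<\infty$. By H\"older's inequality and Theorem \ref{Thm-main} with $p=2+\log(\rho(D)/t)$,
\begin{equation}\label{Eq-layer}
\|\Rz h\|_{(t)}\le t^{-1/p}\|\Rz h\|_p\lesssim p\,(\rho(D)/t)^{1/p}\lesssim1+\log(\rho(D)/t).
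\end{equation}
Let $D_\lambda=\{|f|>\lambda\}$, and split $f=f_1+f_2$, where
\[
f_1=\operatorname{sgn}f\,\big(|f|-f^\dec(t)\big)_+,\qquad f_2=\int_0^{f^\dec(t)}\operatorname{sgn}f\,\mathbf 1_{D_\lambda}\,\dd\lambda .
\]
The integral converges in $L^3$. We have $\|f_1\|_1\le\int_0^tf^\dec$, so the weak type bound of Proposition \ref{Prop-smallp} gives $(\Rz f_1)^\dec(t/2)\lesssim t^{-1}\int_0^tf^\dec$. For $\lambda<f^\dec(t)$ we have $\rho(D_\lambda)\ge t$. By \eqref{Eq-layer} and Fubini's theorem,
\[
(\Rz f_2)^\dec(t/2)\le2\|\Rz f_2\|_{(t)}\lesssim\int_0^{f^\dec(t)}\Big(1+\log\frac{\rho(D_\lambda)}t\Big)\dd\lambda=f^\dec(t)+\int_t^\infty f^\dec(s)\frac{\dd s}s .
\]
Adding the two estimates proves (1).

(2) If $|f|\le\mathbf 1_E$, then (1) gives
\begin{equation}\label{Eq-log}
(\Rz f)^\dec(t)\lesssim\log\big(1+\rho(E)/t\big),
\end{equation}
which is the stated bound on the distribution function.

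(3) The left-hand side is the supremum of $|\langle F,\Rz f\rangle|$ over $|f|\le\mathbf 1_E$. By the Hardy--Littlewood inequality, $|\langle F,\Rz f\rangle|\le\int_0^\infty F^\dec(\Rz f)^\dec$, and we conclude by \eqref{Eq-log}.
\end{proof}

\end{document}
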